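\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Lk}{\mathrm{L}}

\begin{document}

\title{Multilateral matching with collective scale economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang showed that a multilateral matching market has a weakly setwise stable outcome under scale economies: an agent who replaces a contract keeps all of its signatories among her new partners. We determine how far this hypothesis can be relaxed. For an arbitrary network and an arbitrary rule stating what each agent may substitute for each contract, existence is guaranteed if and only if the rule exhibits collective scale economies. For example, each agent need only keep one designated partner per contract, provided that the designations form a cycle through all its signatories. A Hierarchical Serial Dictatorship algorithm finds the outcome. We obtain necessary and sufficient conditions for stability and setwise stability as well. We also show that scale economies is not a maximal preference domain, and we construct maximal domains that contain it.
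\end{abstract}

\section{Introduction}\label{Sec_intro}

Agreements among many parties are often replaced by agreements among fewer. A consortium may give way to several smaller partnerships, and a treaty may give way to a collection of bilateral deals. Such replacements threaten stability. A party left out of the new agreements may withdraw from her other commitments, and her withdrawal may destroy the gains that motivated the replacement. This paper asks exactly which replacements a market can tolerate.

\cite{RY20} proved that a stable outcome exists when contracts are complementary, so that nothing is ever replaced. \cite{H23} admitted replacements that exhibit \textbf{scale economies}: each signatory of a contract that an agent drops must also sign one of that agent's new contracts. His main theorem states that a Constrained Serial Dictatorship (CSD) algorithm then yields a weakly setwise stable outcome. He obtained setwise stability under an ordinal version of the condition. These results restrict preferences and leave the network of possible agreements free. \cite{BH21} took the opposite route and characterized the networks that guarantee existence under unrestricted preferences. In the case of stability, these are the acyclic networks.

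We treat restrictions on preferences and on networks together. A \textbf{substitution rule} lists, for each agent and each contract, the sets of new contracts for which the agent may give up that contract. Complementarity, scale economies, and the absence of any restriction are all described by such rules. Our main result, Theorem \ref{thm_main}, is that a rule guarantees a weakly setwise stable outcome in a given network \emph{if and only if} it exhibits \textbf{collective scale economies}. The theorem holds for every finite network and every rule.

The condition relaxes scale economies in two ways. First, a former partner needs to be kept by the deviating coalition as a whole, and not by each of its members. Second, she needs to be kept only if the network still connects her to the coalition by another route. The first relaxation matters even in a complete network. For a contract with $m$ signatories, scale economies imposes $m(m-1)$ requirements of the form ``$i$ keeps $j$.'' We show that any subfamily of them that forms a strongly connected directed graph is enough, so $m$ requirements suffice.

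The second relaxation calls for a new procedure, because the CSD algorithm can fail under it. Our \textbf{Hierarchical Serial Dictatorship} (HSD) algorithm decomposes the network into clusters arranged in a forest. It uses Huang's serial dictatorship within clusters, and backward induction, in the spirit of the hierarchical outcomes of \cite{D04}, between them. The same algorithm gives necessary and sufficient conditions for stable outcomes (Theorem \ref{thm_stable}) and setwise stable outcomes (Theorem \ref{thm_setwise}). The special case in which the rule permits everything is the question studied by \cite{BH21}, and we claim no novelty for it.

We then turn to hypotheses that need not take the form of a rule. Theorem \ref{thm_csd} identifies the markets in which the CSD algorithm succeeds for every ordering and every set of available contracts. They form the largest class that guarantees existence and is closed under three simple operations, each of which preserves scale economies. Theorem \ref{thm_max} addresses maximal domains, as studied for substitutability by \cite{GS99} and \cite{HK08}. For each ranking of the agents we give an explicit maximal domain that strictly contains scale economies. The intersection of these domains is scale economies, and no domain guaranteeing existence contains them all.

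Our necessity results concern conditions that leave complementarities unrestricted. Another line of work obtains existence by limiting complementarities in markets with a particular structure. It includes two-sided matching with substitutes (\citealp{KC82}; \citealp{HM05}), the markets with cross-side substitutes of \cite{H25}, and the regulated markets of \cite{H26}. Those theorems neither imply nor follow from ours. The last paper stresses a difficulty that also drives our counterexamples: a block may leave an outsider with contracts she no longer wants.

Section \ref{Sec_M} sets up the model. Section \ref{Sec_coll} contains the main theorem, the algorithm, an application, and the result on stability. Section \ref{Sec_ord} treats setwise stability, and Section \ref{Sec_max} treats maximal domains. Proofs not given in the text are in the Appendix.

\section{Model}\label{Sec_M}

We use the notation of \cite{H23}. The set $I$ of agents and the set $X$ of contracts are finite. Contract $x$ has a set $\N(x)\subseteq I$ of at least two signatories. For $Y\subseteq X$, $i\in I$, and $K\subseteq I$, write
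\[
\N(Y)=\bigcup_{x\in Y}\N(x),\qquad Y_i=\{x\in Y\mid i\in\N(x)\},\qquad Y_K=\bigcup_{i\in K}Y_i .
\]
A nonempty set of contracts is \textbf{connected} if it cannot be split into two nonempty parts with no signatory in common.

Subsets of $X$ are \textbf{outcomes}, and subsets of $X_i$ are agent $i$'s \textbf{bundles}. Agent $i$ has a strict preference $\succ_i$ over her bundles, and $A\succeq_iB$ means that $A\succ_iB$ or $A=B$. Her favorite subset of $Y_i$ is $\Ch_i(Y)$. When we display a preference as a list, all unlisted bundles are worse than $\emptyset$.

The set $X$ is partitioned into \textbf{ventures}, a term we take from \cite{HK15} and \cite{BH21}. The contracts of a venture have the same signatories and represent alternative terms for one project. Let $v(x)$ be the venture containing $x$. A set of contracts is \textbf{feasible} if it has at most one contract from each venture, and every infeasible bundle is worse than $\emptyset$. Different ventures may have the same signatories. Ventures therefore entail no loss of generality: Huang's model is the case in which they are all singletons. A \textbf{network} consists of $I$, $X$, $\N$, and the ventures. A \textbf{market} is a network together with a preference profile.

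\subsection{Stability concepts}

A bundle $A$ of agent $i$ is \textbf{individually rational} if $\Ch_i(A)=A$, and an outcome $Y$ is individually rational if each $Y_i$ is. Such an outcome is \textbf{constrained efficient} if it is not Pareto dominated by another individually rational outcome.

\begin{definition}
Let $Y$ be an individually rational outcome, and let $Z\subseteq X\setminus Y$ be nonempty.
\begin{description}
\item[(i)] $Z$ \textbf{blocks} $Y$ if $Z_i\subseteq\Ch_i(Y\cup Z)$ for all $i\in\N(Z)$.
\item[(ii)] $Z$ \textbf{weakly setwise blocks} $Y$ if some $Y^*\subseteq Y\cup Z$ satisfies $Z_i\subseteq Y^*_i=\Ch_i(Y\cup Z)$ for all $i\in\N(Z)$.
\item[(iii)] $Z$ \textbf{setwise blocks} $Y$ if there is $Y^*$ with $Z\subseteq Y^*\subseteq Y\cup Z$ such that $Y^*_i$ is individually rational and $Y^*_i\succ_iY_i$ for all $i\in\N(Z)$.
\end{description}
An individually rational outcome is \textbf{stable}, \textbf{weakly setwise stable}, or \textbf{setwise stable} if it has no block of type (i), (ii), or (iii), respectively.
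\end{definition}

Setwise stability goes back to \cite{S99}, and weak setwise stability to \cite{KW09}. We will often use the fact that a nonempty individually rational outcome blocks $\emptyset$ in all three senses.

\subsection{Scale economies}

A \textbf{switch} of agent $i$ is a pair $(A,B)$ of distinct bundles with $A=\Ch_i(A)$ and $B=\Ch_i(A\cup B)$. The agent \textbf{drops} the contracts in $A\setminus B$. The set $B\setminus A$ of new contracts is nonempty. In a block of type (i) or (ii), each member $i\in\N(Z)$ makes the switch $(Y_i,\Ch_i(Y\cup Z))$, and her new contracts are $Z_i$.

If $Y\subseteq Y'$, then $(\Ch_i(Y),\Ch_i(Y'))$ is a switch unless its entries coincide, and every switch arises in this way. Hence contracts are \textbf{complementary} for an agent exactly when her switches drop nothing. Likewise, her preference exhibits \textbf{scale economies} in Huang's sense exactly when each of her switches satisfies
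\begin{equation}\label{eq_SE}
\N(A\setminus B)\subseteq\N(B\setminus A).
\end{equation}

Given an ordering of the agents, the \textbf{CSD algorithm} selects the lexicographically best individually rational outcome. That is, it keeps the individually rational outcomes that are best for the first agent, then those among them that are best for the second, and so on.\footnote{Huang lets the agents add contracts to a pool in turn, subject to the pool being contained in an individually rational outcome. Any such outcome gives an agent who has already moved exactly her bundle in the pool, since a larger individually rational bundle would be better and was available to her. The two descriptions are therefore equivalent.}

A weak setwise block $Z$ \textbf{abandons} agent $j$ if $j\notin\N(Z)$ and some member of $\N(Z)$ drops a contract signed by $j$. A market is \textbf{free of abandonment} if no weak setwise block of an individually rational outcome abandons anyone. By (\ref{eq_SE}), markets with scale economies have this property. The following lemma isolates the argument behind Lemma 1 and Theorem 1 of \cite{H23}.

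\begin{lemma}\label{lma_huang}
In a market that is free of abandonment, the CSD outcome is weakly setwise stable for every ordering.
\end{lemma}

\begin{proof}
Suppose $Z$ weakly setwise blocks the CSD outcome $Y$, and let $D$ be the set of contracts dropped by members of $\N(Z)$. The outcome $(Y\setminus D)\cup Z$ gives $Y^*_i$ to each member $i$, and it gives $Y_j$ to each other agent $j$. It is individually rational and Pareto dominates $Y$, so $Y$ is not lexicographically best.
\end{proof}

\section{Collective scale economies}\label{Sec_coll}

Throughout this section and the next, the network is fixed and arbitrary.

\subsection{The definition of collective scale economies}

When an agent moves from $A$ to $B$, a contract $x\in A\setminus B$ is \textbf{revised} if $B\setminus A$ contains a contract of $v(x)$. A revision only changes the terms of a venture. Rules govern all other substitutions.

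\begin{definition}
A \textbf{substitution rule} is a set $R$ of triples $(i,x,Z)$ in which $x\in X_i$, $Z$ is a nonempty subset of $X_i\setminus\{x\}$, and $Z\cup\{x\}$ is feasible. A profile \textbf{obeys} $R$ if, for every switch $(A,B)$ of every agent $i$, each $x\in A\setminus B$ is revised or satisfies $(i,x,B\setminus A)\in R$.
\end{definition}

The triple $(i,x,Z)$ reads ``agent $i$ may give up $x$ for $Z$.'' Complementary preferences obey every rule, and all preferences obey the rule consisting of all triples. Scale economies is obedience to the rule $R^{\mathrm{SE}}$ consisting of the triples with $\N(x)\subseteq\N(Z)$.

To see what a rule must prevent, let Ana and Bob sign $x$, let Ana and Carol sign $z$, and let Bob and Carol sign $u$. Consider the preferences
\begin{equation}\label{exam_tri}
\text{Ana}:\{z\}\succ\{x\}\succ\emptyset,\qquad
\text{Bob}:\{x,u\}\succ\emptyset,\qquad
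\text{Carol}:\{z,u\}\succ\{u\}\succ\emptyset .
\end{equation}
The only nonempty individually rational outcome is $\{x,u\}$, and $\{z\}$ weakly setwise blocks it. Hence no outcome is weakly setwise stable. Two things go wrong together. Bob is abandoned, and his reaction reaches the coalition through $u$.

A \textbf{path} is a sequence $i_0,v_1,i_1,\ldots,v_m,i_m$ with $m\geq0$ in which the agents $i_{t-1}$ and $i_t$ are signatories of the venture $v_t$. For $x\in X_i$, let
\[
\Lk_i(x)=\{j\in\N(x)\mid\text{some path from $i$ to $j$ does not use }v(x)\}
\]
be the set of signatories \textbf{linked} to $i$. Thus $i\in\Lk_i(x)$, and $\Lk_j(x)=\Lk_i(x)$ for each $j\in\Lk_i(x)$.

\begin{definition}\label{Def_coll}
Let $Z$ be a connected set of contracts and let $x\notin Z$, with $Z\cup\{x\}$ feasible. The rule $R$ \textbf{lets $Z$ replace $x$} if $(k,x,Z_k)\in R$ for all $k\in\N(x)\cap\N(Z)$. The rule exhibits \textbf{collective scale economies} if, whenever it lets $Z$ replace $x$,
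\[
\Lk_i(x)\subseteq\N(Z)\qquad\text{for all }i\in\N(x)\cap\N(Z).
\]
\end{definition}

Scale economies would require $\N(x)\subseteq\N(Z_i)$. Definition \ref{Def_coll} has a smaller set on the left and a larger set on the right. It also applies only when every deviating signatory is permitted to drop $x$.

\subsection{A Hierarchical Serial Dictatorship algorithm}\label{Sec_alg}

Two agents belong to the same \textbf{cluster} if they are joined by a path and remain so after the removal of any one venture. This is an equivalence relation. A venture whose signatories lie in more than one cluster is a \textbf{bridge}. Form a bipartite graph by joining each bridge to the clusters of its signatories.

\begin{lemma}\label{lma_forest}
The set $\Lk_i(x)$ consists of the signatories of $x$ in the cluster of $i$. The graph of clusters and bridges is a forest.
\end{lemma}

Root each tree of the forest at a cluster, and fix an ordering of the agents. These choices are arbitrary. Every cluster $K$ other than a root has a parent bridge $p(K)$. For a root, put $p(K)=\emptyset$. A \textbf{plan} of $K$ is a set $P\subseteq X_K$ such that $P_i$ is individually rational for all $i\in K$. Cluster $K$ ranks its plans lexicographically according to its members' preferences. This ranking $\succ_K$ is strict, because a plan is the union of the members' bundles. The \textbf{HSD algorithm} has two stages.

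\begin{description}
\item[Stage 1 (from the leaves to the roots).] A plan of $K$ is \textbf{admissible} if each contract that it takes from a child bridge of $K$ is accepted by all child clusters of that bridge. The \textbf{fallback} of $K$ is its best admissible plan with no contract from $p(K)$. It exists because the empty plan is admissible. Cluster $K$ \textbf{accepts} $x\in p(K)$ if some admissible plan containing $x$ is ranked above the fallback.
\item[Stage 2 (from the roots to the leaves).] Each root picks its best admissible plan. Consider any other cluster $K$. If the parent cluster of $p(K)$ has picked a plan containing some $x\in p(K)$, then $K$ picks its best admissible plan containing $x$. Otherwise $K$ picks its fallback. The output is the union of the plans picked.
\end{description}

With a single cluster, this is the CSD algorithm. For an example in which they differ, remove $u$ from the network of (\ref{exam_tri}), keep Ana's preference, and let Bob and Carol each want their one remaining contract. If Bob is first, the CSD outcome is $\{x\}$, which is weakly setwise blocked. Now run the HSD algorithm with Bob as the root. Carol accepts $z$, so Ana's fallback is $\{z\}$ and she does not accept $x$. The output is the stable outcome $\{z\}$.

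The algorithm has a stability property that needs no assumption on preferences. A \textbf{consensual deviation} from $Y$ consists of a nonempty $Z\subseteq X\setminus Y$ and individually rational bundles $B^i$, $i\in\N(Z)$, such that for every $i\in\N(Z)$:
\begin{description}
\item[(a)] $Z_i\subseteq B^i\subseteq Y_i\cup Z_i$ and $B^i\succ_iY_i$;
\item[(b)] if $x\in Y_i\setminus B^i$, then every $j\in\Lk_i(x)$ belongs to $\N(Z)$ and has $x\notin B^j$.
\end{description}
Thus an agent may drop a contract if the signatories linked to her do the same. The other signatories need not agree.

\begin{lemma}\label{lma_alg}
In every market, the HSD outcome is individually rational and constrained efficient, and it admits no consensual deviation.
\end{lemma}

The idea is that a consensual deviation gives each cluster it touches a better plan. Working upward from the leaves, one finds that all these plans are admissible. A highest cluster touched by the deviation should then have picked a better plan than it did.

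\begin{theorem}\label{thm_main}
For every network and every substitution rule $R$, the following are equivalent.
\begin{description}
\item[(i)] $R$ exhibits collective scale economies.
\item[(ii)] The HSD outcome is weakly setwise stable for every profile that obeys $R$.
\item[(iii)] A weakly setwise stable outcome exists for every profile that obeys $R$.
\end{description}
\end{theorem}

Under (i), a connected weak setwise block is a consensual deviation, so Lemma \ref{lma_alg} applies. If (i) fails, we embed a version of (\ref{exam_tri}) in the given network, with a path in the role of $u$. The construction adds no agents and no contracts.

\subsection{Application: Key partners and quotas}\label{Sec_app}

Suppose that an agent's willingness to give up a contract depends on which of its signatories sign her new contracts. For each $x$ and $i\in\N(x)$, let $\mathcal F_i(x)$ be a family of subsets of $\N(x)$ that is closed under taking supersets within $\N(x)$. The associated \textbf{partner rule} consists of the triples $(i,x,Z)$ with $\N(Z)\cap\N(x)\in\mathcal F_i(x)$. A \textbf{faction} of $x$ is a nonempty proper subset $T$ of $\N(x)$ such that $T\in\mathcal F_i(x)$ for all $i\in T$.

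\begin{proposition}\label{prop_partner}
Consider a partner rule.
\begin{description}
\item[(i)] If no contract has a faction, the CSD outcome is weakly setwise stable for every obedient profile and every ordering.
\item[(ii)] Suppose that every pair of agents has a bilateral venture and that no contract is signed by all agents. If some contract has a faction, then some obedient profile has no weakly setwise stable outcome.
\end{description}
\end{proposition}

\emph{Key partners.} Each member of a consortium may depend on particular other members, and may leave the consortium only for arrangements that include them. Draw an arc from $i$ to $j$ if $j$ is such a partner of $i$ in contract $x$. A faction is a nonempty proper subset of $\N(x)$ with no outgoing arc. Hence $x$ has no faction exactly when the directed graph is strongly connected. Scale economies is the complete directed graph. A single cycle through all signatories is enough. So is a star in which a lead firm depends on everyone and the others depend only on the lead firm.

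For example, place $m\geq4$ countries on a circle. All of them sign a treaty $x$, and the neighbors $k$ and $k+1$ (modulo $m$) can sign a bilateral agreement $z_k$. Country $k$ has the preference
\[
\{z_{k-1},z_k\}\succ\{x\}\succ\emptyset .
\]
Every country violates scale economies, since it keeps only two of its $m-1$ partners. Yet the profile obeys the rule in which $k+1$ is the key partner of $k$ in $x$, and the two parties to each $z_k$ are each other's key partners.

\emph{Quotas.} Alternatively, let signatory $i$ give up $x$ only if she keeps at least $q_i$ of the other $m-1$ signatories, no matter which. Label the signatories so that $q_1\leq\cdots\leq q_m$. A faction of size $s<m$ exists exactly when $q_s\leq s-1$. Hence $x$ has no faction exactly when
\[
q_s\geq s\qquad\text{for }s=1,\ldots,m-1,
\]
which resembles the cascade condition in the threshold model of \cite{G78}. Scale economies sets every quota to $m-1$.

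\subsection{Stable outcomes}

The members of an ordinary block need not agree on what to drop, so one signatory can no longer restrain another. The exact condition is correspondingly stronger.

\begin{theorem}\label{thm_stable}
For every network and every substitution rule $R$, the following are equivalent.
\begin{description}
\item[(i)] $\Lk_i(x)=\{i\}$ for every $(i,x,Z)\in R$.
\item[(ii)] The HSD outcome is stable for every profile that obeys $R$.
\item[(iii)] A stable outcome exists for every profile that obeys $R$.
\end{description}
\end{theorem}

The existence statement in Proposition 3 of \cite{H23} is the case in which $R$ is empty and the contracts of each group form one venture. Theorem \ref{thm_stable} shows that the only further substitutions that can be permitted are those in which an agent leaves a venture that is her sole connection to its other signatories.

\section{Ordinal substitution rules}\label{Sec_ord}

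In a setwise block, agents may settle for bundles that are not their best choices. We therefore apply a rule to all improvements, in the manner of Huang's ordinal scale economies.

\begin{definition}
A profile \textbf{ordinally obeys} $R$ if the following holds for every agent $i$ and all individually rational bundles $A,B$ with $B\succ_iA$. If $W\subseteq A\setminus B$ contains no revised contract and no $x$ with $(i,x,B\setminus A)\in R$, then $B\cup W$ is individually rational.
\end{definition}

In words, an agent is willing to take back any contracts that the rule did not permit her to give up. Ordinal obedience to $R^{\mathrm{SE}}$ is exactly ordinal scale economies.

\begin{theorem}\label{thm_setwise}
For every network and every substitution rule $R$, the following are equivalent.
\begin{description}
\item[(i)] $\Lk_i(x)\subseteq\N(Z)$ for every $(i,x,Z)\in R$.
\item[(ii)] The HSD outcome is setwise stable for every profile that ordinally obeys $R$.
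\item[(iii)] A setwise stable outcome exists for every profile that ordinally obeys $R$.
\end{description}
\end{theorem}

This extends the existence statement in Theorem 2 of \cite{H23}, since only linked signatories have to be kept. It also shows that $R^{\mathrm{SE}}$ is the largest rule guaranteeing setwise stability in a network without bridges.

\section{Maximal domains}\label{Sec_max}

A substitution rule restricts dropped contracts one at a time, without regard to what else the agent holds. The results of this section assume no such form. In exchange, they allow the network to vary.

\subsection{The scope of the CSD algorithm}

Consider three operations on markets.
\begin{description}
\item[Deletion.] Remove some contracts, and restrict preferences to the remaining bundles.
\item[Truncation.] Choose an agent and one of her individually rational bundles $A$, and replace her preference by the list $A\succeq\emptyset$.
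\item[Tying.] Add a framework agreement $u$ that is signed by all agents and forms its own venture. Each agent $i$ ranks the bundles $A\cup\{u\}$ with $A\succeq_i\emptyset$ in her original order and above $\emptyset$. All other nonempty bundles are worse than $\emptyset$.
\end{description}
Deletion and truncation create no new switches. After tying, every switch that drops something has the form $(A\cup\{u\},B\cup\{u\})$ for an original switch $(A,B)$. Hence all three operations preserve complementarity and scale economies.

\begin{theorem}\label{thm_csd}
For every market, the following are equivalent.
\begin{description}
\item[(i)] The market is free of abandonment.
\item[(ii)] After the deletion of any (possibly empty) set of contracts, the CSD outcome is weakly setwise stable for every ordering.
\item[(iii)] Every market obtained by finitely many of the three operations has a weakly setwise stable outcome.
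\end{description}
Consequently, the markets free of abandonment form the largest class that is closed under the three operations and in which weakly setwise stable outcomes always exist.
\end{theorem}

Necessity rests on the next lemma. It says that a block that abandons someone cannot be escaped by rearranging the old and new contracts among its members.

\begin{lemma}\label{lma_persist}
Suppose that $Z$ weakly setwise blocks an individually rational outcome $Y$ and abandons some agent. Then every individually rational $M\subseteq Y\cup Z$ with $M_l=Y_l$ for all $l\notin\N(Z)$ is weakly setwise blocked.
\end{lemma}

\subsection{Conditions on individual preferences}

A condition on individual preferences defines a \textbf{maximal domain} if it has two properties. A weakly setwise stable outcome exists whenever all agents satisfy it. Moreover, any one preference that violates it can be placed in a market with no such outcome, in which all other agents satisfy it.

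Fix a strict ranking of the agents, which we call seniority. It is unrelated to the ordering used in the CSD algorithm.

\begin{definition}
Agent $i$'s preference exhibits \textbf{ranked scale economies} if each of her switches $(A,B)$ that violates (\ref{eq_SE}) drops a contract with two signatories senior to $i$, one in $\N(B\setminus A)$ and the other not.
\end{definition}

\begin{theorem}\label{thm_max}
For every ranking, ranked scale economies defines a maximal domain. More precisely:
\begin{description}
\item[(i)] If all preferences exhibit it, the CSD outcome is weakly setwise stable for every ordering.
\item[(ii)] Suppose agent $i$'s preference does not exhibit it. Then one can add one agent, of any rank, and at most three contracts not signed by $i$, and give all agents other than $i$ preferences with ranked scale economies, so that no weakly setwise stable outcome exists.
\end{description}
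\end{theorem}

For the most senior agent the condition is scale economies. Scale economies is therefore the intersection of these domains over all rankings. It is not itself maximal. Let Ana, Bob, and Carol sign $x$, and let Ana and Bob sign $z$. Ana's preference $\{z\}\succ\{x\}\succ\emptyset$ violates scale economies, but it exhibits ranked scale economies if she is the most junior. Applying (ii) to this preference under a ranking in which she is the most senior shows that no domain guaranteeing existence contains all the ranked domains.

With bilateral contracts, ranked scale economies reduces to scale economies. In that case maximality can be proved without enlarging the network.

\begin{proposition}\label{prop_bilateral}
Suppose that all contracts are bilateral and that any two agents other than $i$ are joined by a path using no venture of $i$. If $i$'s preference violates scale economies, there are preferences with scale economies for the other agents under which no weakly setwise stable outcome exists.
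\end{proposition}

\section{Appendix}

\subsection{The algorithm}

\begin{proof}[Proof of Lemma \ref{lma_forest}]
Let $i,j\in\N(x)$. If they share a cluster, some path between them avoids $v(x)$, so $j\in\Lk_i(x)$. Conversely, if $j\in\Lk_i(x)$, then some path between them avoids $v(x)$, and the path $i,v(x),j$ avoids every other venture. Hence they share a cluster.

Suppose the graph has a cycle $K_1,v_1,K_2,\ldots,K_m,v_m,K_1$ with $m\geq2$. Take signatories $i\in K_1$ and $j\in K_2$ of $v_1$. Any two members of a cluster are joined by a path that avoids $v_1$. Combining such paths with the ventures $v_2,\ldots,v_m$ gives a path from $j$ to $i$ that avoids $v_1$. By the first part $K_1=K_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_alg}]
Plans are feasible, and each plan picked in Stage 2 is admissible. Thus the parent cluster of a bridge picks at most one contract from it, and every child cluster of the bridge accepts that contract. So Stage 2 is well defined, and all clusters adjacent to a bridge pick the same contract from it, or none. Every other venture concerns only one cluster. Hence, if $Y$ is the output, $Y_K$ is the plan picked by $K$. In particular, $Y$ is individually rational. By the definition of acceptance, $Y_K$ is ranked at least as high as the fallback of $K$. Therefore
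\begin{equation}\label{eq_opt}
Y_K\succeq_KP\quad\text{for every admissible plan $P$ of $K$ with }P\cap p(K)\subseteq Y .
\end{equation}

Suppose that $Z$ and $(B^i)$ form a consensual deviation from $Y$. Let $S=\N(Z)$, and put $B^i=Y_i$ for $i\notin S$. For each cluster $K$ that meets $S$, let $Q^K=\bigcup_{i\in K}B^i$.

We first show that $Q^K_i=B^i$ for all $i\in K$. Take $k\in K$ and $x\in B^k$ with $i\in\N(x)$. If $x\in Z$, then $x\in Z_i\subseteq B^i$. If $x\in Y$ and $x\notin B^i$, then $i\in S$. Since $k\in\Lk_i(x)$ by Lemma \ref{lma_forest}, condition (b) gives $x\notin B^k$, which is false. Thus $x\in B^i$ in both cases. It follows that $Q^K$ is a plan, and (a) gives $Q^K\succ_KY_K$.

Next, each $Q^K$ is admissible, by induction from the leaves. Let $x\in Q^K$ belong to a child bridge $v$ of $K$, and let $K'$ be a child cluster of $v$. If $x\in Y$, then $K'$ accepts $x$ because $Y_K$ is admissible. If $x\in Z$, then $K'$ meets $S$ and $x\in Q^{K'}$. The plan $Q^{K'}$ is admissible by induction. It is ranked above $Y_{K'}$, and hence above the fallback of $K'$. So $K'$ again accepts $x$.

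Among the clusters that meet $S$, choose $K$ at the least distance from its root. Then $Z$ has no contract from $p(K)$, since otherwise the parent cluster of $p(K)$ would meet $S$. Hence $Q^K\cap p(K)\subseteq Y$, and $Q^K\succ_KY_K$ contradicts (\ref{eq_opt}).

Finally, suppose that an individually rational $Y'$ Pareto dominates $Y$, and let $Z=Y'\setminus Y$. If $Y'_i\neq Y_i$, then $Y'_i\succ_iY_i$, and the individual rationality of $Y_i$ gives $Y'_i\not\subseteq Y_i$. Thus $\N(Z)$ is exactly the nonempty set of agents whose bundles change. Then $Z$ and $B^i=Y'_i$ form a consensual deviation, which is impossible.
\end{proof}

\subsection{The three characterizations}

In each of Theorems \ref{thm_main}--\ref{thm_setwise}, (ii) trivially implies (iii). The proofs that (iii) implies (i) share one construction.

Let $Z$ be connected and let $x\notin Z$, with $Z\cup\{x\}$ feasible. Let $S=\N(Z)$, $i\in\N(x)\cap S$, and $j\in\Lk_i(x)$. Take a shortest path
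\[
j=j_0,v_1,j_1,\ldots,v_m,j_m\in S
\]
among the paths from $j$ to $S$ that avoid $v(x)$. If $j\in S$, then $m=0$. The ventures $v_t$ are distinct, and $j_0,\ldots,j_{m-1}\notin S$. Since $v_t$ has the signatory $j_{t-1}\notin S$, it contains no contract of $Z$. Choose $u_t\in v_t$, and put
\[
U=\{u_1,\ldots,u_m\},\qquad Y=U\cup\{x\},\qquad Y'=U\cup Z .
\]
Then $Y$ is connected and disjoint from $Z$, and $Y\cup Z$ is feasible. Give each $l\notin S$ the list $Y_l\succeq\emptyset$. Give each $l\in S$ one of the lists
\begin{align*}
(\alpha)\quad&Y'_l\succ Y_l\succeq\emptyset,\\
(\beta)\quad&Y_l\cup Z_l\succ Y_l\succeq\emptyset,\\
(\gamma)\quad&Y_l\cup Z_l\succeq Y'_l\succ Y_l\succeq\emptyset .
\end{align*}
No listed bundle has a better listed subset, so the listed bundles are exactly the individually rational ones.

The only improvement between listed bundles that can drop a contract is the move from $Y_l$ to $Y'_l$ with $l\in\N(x)$, which gives up $x$ for $Z_l$. Under $(\gamma)$ this move is not a switch, and $Y'_l\cup\{x\}$ is individually rational. Hence the profile both obeys and ordinally obeys $R$, provided that
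\begin{equation}\label{eq_obey}
(l,x,Z_l)\in R\quad\text{for every $l\in\N(x)\cap S$ with list }(\alpha).
\end{equation}

\begin{lemma}\label{lma_two}
Suppose that $i$ has list $(\alpha)$, and that either $j\notin S$ or $j$ has list $(\beta)$. Then the individually rational outcomes are $\emptyset$ and $Y$.
\end{lemma}

\begin{proof}
Both outcomes are individually rational. Let $M$ be individually rational, and suppose that $M\cap Z\neq\emptyset$. An agent $l$ who holds a contract of $Z$ holds all of $Z_l\cup U_l$. Since $Z$ is connected, this applies to every $l\in S$. In particular $M_i=Y'_i$, so $x\notin M$.

If $j\in S$, then $j$ has list $(\beta)$ and holds $x$, a contradiction. If $j\notin S$, then $u_m\in M$ because $j_m\in S$. An agent $l\notin S$ who holds any contract holds all of $Y_l$. Applying this to $j_{m-1},\ldots,j_0$ in turn gives $x\in M$, again a contradiction.

Hence $M\cap Z=\emptyset$, and each agent $l$ holds $Y_l$ or nothing. Since $Y$ is connected, $M$ is $\emptyset$ or $Y$.
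\end{proof}

Since $Y$ blocks $\emptyset$ in all three senses, nonexistence follows once we show that $Z$ blocks $Y$ in the relevant sense.

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i)$\Rightarrow$(ii). Suppose the HSD outcome $Y$ is weakly setwise blocked, with associated outcome $Y^*$. Let $Z$ be a connected component of the blocking set. Each $i\in\N(Z)$ has all her new contracts in $Z$. Thus $B^i=Y^*_i$ is individually rational and satisfies (a), and $(Y_i,B^i)$ is a switch with new contracts $Z_i$. The set $Z$ is feasible because each $Z_i$ is.

Let $i\in\N(Z)$ and $x\in Y_i\setminus B^i$. Since $x\notin Y^*$, every $k\in\N(x)\cap\N(Z)$ drops $x$. If $Z$ contains a contract of $v(x)$, then $\Lk_i(x)\subseteq\N(x)\subseteq\N(Z)$. Otherwise $Z\cup\{x\}$ is feasible and no such $k$ revises $x$, so obedience gives $(k,x,Z_k)\in R$ for all of them. Then $R$ lets $Z$ replace $x$, and (i) gives $\Lk_i(x)\subseteq\N(Z)$. Thus (b) holds, contrary to Lemma \ref{lma_alg}.

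(iii)$\Rightarrow$(i). Suppose that $R$ lets $Z$ replace $x$, and that $i\in\N(x)\cap\N(Z)$ and $j\in\Lk_i(x)\setminus\N(Z)$. Apply the construction, giving list $(\alpha)$ to all of $S$. Then (\ref{eq_obey}) holds, and $Z$ weakly setwise blocks $Y$ with $Y^*=Y'$. By Lemma \ref{lma_two}, no outcome is weakly setwise stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
(i)$\Rightarrow$(ii). Suppose $Z$ blocks the HSD outcome $Y$. The bundles $B^i=\Ch_i(Y\cup Z)$, $i\in\N(Z)$, are individually rational and satisfy (a). Let $x\in Y_i\setminus B^i$. If $Z$ contains some $z\in v(x)$, then each $j\in\N(x)$ lies in $\N(Z)$ and has $z\in B^j$, so $x\notin B^j$ by feasibility. Otherwise $(i,x,Z_i)\in R$, and so $\Lk_i(x)=\{i\}$. In both cases (b) holds, contrary to Lemma \ref{lma_alg}.

(iii)$\Rightarrow$(i). Suppose that $(i,x,Z)\in R$ and $j\in\Lk_i(x)\setminus\{i\}$. The set $Z$ is connected because $Z\subseteq X_i$. Apply the construction, giving list $(\alpha)$ to $i$ and list $(\beta)$ to the rest of $S$. Then (\ref{eq_obey}) holds and $Z$ blocks $Y$. By Lemma \ref{lma_two}, no outcome is stable.
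\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_setwise}]
(i)$\Rightarrow$(ii). Suppose $Z$ setwise blocks the HSD outcome $Y$, with associated outcome $Y^*$. For $i\in\N(Z)$, define
\[
W^i=\{x\in Y_i\setminus Y^*\mid\Lk_i(x)\not\subseteq\N(Z)\},\qquad B^i=Y^*_i\cup W^i .
\]
We have $Y^*_i\setminus Y_i=Z_i$. A contract $x\in W^i$ is not revised, since otherwise $\N(x)\subseteq\N(Z)$. By (i), it also satisfies $(i,x,Z_i)\notin R$. Ordinal obedience shows that $B^i$ is individually rational. Hence $B^i\succeq_iY^*_i\succ_iY_i$, and (a) holds.

If $x\in Y_i\setminus B^i$, then $x\notin Y^*$ and $\Lk_i(x)\subseteq\N(Z)$. Each $j\in\Lk_i(x)$ has $\Lk_j(x)=\Lk_i(x)$, so $x\notin W^j$ and $x\notin B^j$. Thus (b) holds, contrary to Lemma \ref{lma_alg}.

(iii)$\Rightarrow$(i). Suppose that $(i,x,Z)\in R$ and $j\in\Lk_i(x)\setminus\N(Z)$. Apply the construction, giving list $(\alpha)$ to $i$ and list $(\gamma)$ to the rest of $S$. Then (\ref{eq_obey}) holds, and $Z$ setwise blocks $Y$ with $Y^*=Y'$. By Lemma \ref{lma_two}, no outcome is setwise stable.
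\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_partner}]
(i) Suppose that a member of a weak setwise block $Z$ drops a contract $x$ with $\N(x)\not\subseteq\N(Z)$. Then $x$ is not revised, and $T=\N(x)\cap\N(Z)$ is a nonempty proper subset of $\N(x)$. Every $i\in T$ drops $x$, so $\N(Z_i)\cap\N(x)\in\mathcal F_i(x)$. This set is contained in $T$, so $T\in\mathcal F_i(x)$. Thus $T$ is a faction, contrary to the hypothesis. The market is therefore free of abandonment, and Lemma \ref{lma_huang} applies.

(ii) Let $T$ be a faction of $x$, and take an agent $o\notin\N(x)$. Let $Z$ consist of one bilateral contract for each pair in $T\cup\{o\}$. Then $Z$ is connected and has no contract of $v(x)$, the set $Z\cup\{x\}$ is feasible, and $\N(Z_i)\cap\N(x)=T$ for all $i\in T$. So the rule lets $Z$ replace $x$. Paths through $o$ show that $\Lk_i(x)=\N(x)\not\subseteq\N(Z)$. Now apply Theorem \ref{thm_main}.
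\end{proof}

\subsection{Maximal domains}

\begin{proof}[Proof of Lemma \ref{lma_persist}]
Let $S=\N(Z)$, let $Y^*$ be the outcome associated with the block, and put $Y'=Y^*_S$ and $Z'=Y'\setminus M$. Then $Y'_k=Y^*_k=\Ch_k(Y\cup Z)$ for all $k\in S$. A contract of $Y'$ with a signatory $l\notin S$ belongs to $Y_l=M_l$. Hence $\N(Z')\subseteq S$.

Some $i\in S$ drops a contract $x$ signed by some $j\notin S$. Since $x\in Y_j=M_j$, we have $M_i\neq Y'_i$. As $M\subseteq Y\cup Z$, this gives $Y'_i\succ_iM_i$. Because $M_i$ is individually rational, $Y'_i\not\subseteq M_i$. Hence $Z'\neq\emptyset$.

Finally, $Y'\subseteq M\cup Z'\subseteq Y\cup Z$, so $Z'_k\subseteq Y'_k=\Ch_k(M\cup Z')$ for all $k\in\N(Z')$. Thus $Z'$ weakly setwise blocks $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_csd}]
We first check that the operations preserve (i). After deletion or truncation, every individually rational bundle and every switch is also one of the original market. The same is then true of every weak setwise block of an individually rational outcome. After tying, agent $i$ chooses $\Ch_i(M)\cup\{u\}$ from $M\cup\{u\}$. The individually rational outcomes are $\emptyset$ and the sets $Y\cup\{u\}$ with $Y$ individually rational in the original market. A block of $\emptyset$ drops nothing. The weak setwise blocks of $Y\cup\{u\}$ are those of $Y$, with the same contracts dropped. So (i) is preserved, and Lemma \ref{lma_huang} shows that (i) implies (ii) and (iii).

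Now suppose that $Z$ weakly setwise blocks an individually rational $Y$ and abandons someone. Delete all contracts outside $Y\cup Z$. The favorite remaining bundle of each $l\notin\N(Z)$ is $Y_l$. If these agents are ordered first, the CSD outcome gives each of them $Y_l$. By Lemma \ref{lma_persist} it is weakly setwise blocked, so (ii) fails.

Next apply tying, and truncate each $l\notin\N(Z)$ to $Y_l\cup\{u\}$. The outcome $Y\cup\{u\}$ is individually rational, and $Z$ still weakly setwise blocks it and abandons someone. Every nonempty individually rational outcome contains $u$, and so gives $Y_l\cup\{u\}$ to each $l\notin\N(Z)$. By Lemma \ref{lma_persist} it is weakly setwise blocked. So is $\emptyset$, and (iii) fails.

For the last assertion, every member of a closed class that guarantees existence satisfies (iii), and hence (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}]
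(i) Consider a weak setwise block $Z$, and suppose that some member's switch violates (\ref{eq_SE}). Let $i$ be the most senior such member. She drops a contract $x$ with signatories $k\in\N(Z_i)$ and $j\notin\N(Z_i)$, both senior to her. Agent $k$ is a member, so she also drops $x$. Her switch satisfies (\ref{eq_SE}), so $j\in\N(Z_k)$. Thus $j$ is a member and drops $x$. Her switch also satisfies (\ref{eq_SE}), so $i\in\N(Z_j)$. This means that $j\in\N(Z_i)$, a contradiction. Hence all members' switches satisfy (\ref{eq_SE}), no one is abandoned, and Lemma \ref{lma_huang} applies.

(ii) Let $(A,B)$ be a switch of $i$ that violates the condition. Write $D=A\setminus B$ and $S_0=\N(B\setminus A)$. Then $\N(D)\not\subseteq S_0$, and
\begin{equation}\label{eq_nosplit}
\text{no $x\in D$ has two signatories senior to $i$ of whom exactly one is in $S_0$.}
\end{equation}
Let $S$ be the smallest superset of $S_0$ with the following property: if $x\in D$ has a signatory $k\in S\setminus\{i\}$, then all signatories of $x$ junior to $k$ are in $S$. Each member of $S\setminus S_0$ thus shares a contract of $D$ with a more senior member of $S\setminus\{i\}$.

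We claim that every member of $S\setminus S_0$ is junior to $i$. Otherwise the most senior member $j$ of $S\setminus S_0$ is senior to $i$. She shares a contract of $D$ with a still more senior $k\in S$, and $k\in S_0$ by the choice of $j$. This contradicts (\ref{eq_nosplit}).

Add an agent $o$ and the following contracts, each forming its own venture:
\begin{itemize}
\item $u$, signed by all agents other than $i$, including $o$;
\item if $|S|\geq3$, a contract $w$ signed by $S\setminus\{i\}$;
\item if $S\neq S_0$, a contract $d$ signed by $o$ and one member of $S\setminus S_0$.
\end{itemize}
Put $Y=A\cup\{u,d\}$, $Y'=B\cup\{u,w\}$, and $Z=Y'\setminus Y$, omitting any contract that was not created. If $|S|=2$, then $S=S_0$. Hence $\N(Z)=S$ in all cases. Assign the lists
\begin{equation}\label{eq_lists}
Y'_k\succ Y_k\succ\emptyset\quad\text{for }k\in S\setminus\{i\},\qquad\qquad Y_l\succ\emptyset\quad\text{for }l\notin S .
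\end{equation}

To verify that these preferences exhibit ranked scale economies, we need only check the switches $(Y_k,Y'_k)$.
\begin{itemize}
\item Let $k\in S_0\setminus\{i\}$. She drops $D_k$, and $\N(Z_k)=S$. If her switch violates (\ref{eq_SE}), some $x\in D_k$ has a signatory $j\notin S$. By the definition of $S$, agent $j$ is senior to $k$. If $k$ were senior to $i$, the pair $j,k$ would contradict (\ref{eq_nosplit}). So $i\in\N(Z_k)$ and $j\notin\N(Z_k)$ are both signatories of $x$ senior to $k$, as required.
\item Let $k\in S\setminus S_0$. Then $\N(Z_k)=S\setminus\{i\}$. She drops some $x\in D$ with a signatory in $S\setminus\{i\}$ senior to her. Agent $i$ also signs $x$, is senior to $k$ by the claim, and is not in $\N(Z_k)$, as required.
\end{itemize}

The outcome $Y$ is individually rational. Since $\Ch_i(Y\cup Z)=\Ch_i(A\cup B)=B$, the set $Z$ weakly setwise blocks $Y$ with $Y^*=Y'$. The block abandons $o$ if $S\neq S_0$. If $S=S_0$, it abandons the agents in $\N(D)\setminus S_0$.

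Let $M$ be a nonempty individually rational outcome. Some agent other than $i$ holds a contract, so $u\in M$. Hence every agent other than $i$ holds a nonempty listed bundle. Each contract has a signatory other than $i$, so $M\subseteq Y\cup Z$. Also $M_l=Y_l$ for all $l\notin S$. By Lemma \ref{lma_persist}, $M$ is weakly setwise blocked. So is $\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bilateral}]
Let $(A,B)$ be a switch of $i$ that violates (\ref{eq_SE}). There are then at least two agents besides $i$. Let $U$ consist of one contract from each venture not involving $i$, so that $U$ is connected and $\N(U)=I\setminus\{i\}$. Put $Y=A\cup U$, $Y'=B\cup U$, $Z=B\setminus A$, and $S=\N(Z)$, and assign the lists (\ref{eq_lists}). In the switch $(Y_k,Y'_k)$, agent $k$ drops only contracts with $i$ and signs a new contract with $i$. Hence these preferences exhibit scale economies.

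The outcome $Y$ is individually rational, and $Z$ weakly setwise blocks it and abandons someone. In a nonempty individually rational outcome $M$, some agent other than $i$ holds a nonempty listed bundle. Any such agent $l$ holds all of $U_l$. Since $U$ is connected, all agents other than $i$ hold nonempty listed bundles. Hence $M\subseteq Y\cup Z$ and $M_l=Y_l$ for all $l\notin S$. By Lemma \ref{lma_persist}, $M$ is weakly setwise blocked. So is $\emptyset$.
\end{proof}

\end{document}
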